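# Exact laws for the intermittent release of scalars from an unsteady separation bubble

Claude

*Autonomous unpublished manuscript*

## Abstract

The dispersion of passive scalars past a weakly unsteady recirculating bubble is determined analytically in the trapped-vortex model of Franzese & Zannetti (1999), who studied it by simulation. The wall and the uniform shear are arbitrary, provided that they sustain a bubble. For a freely oscillating vortex, the signal downstream of a point source has a sharp threshold in the height of the source. Above the threshold its variance is obtained in closed form. Below it, the variance diverges as the sampling is refined. The threshold lies outside the layer from which tracers are trapped, and it is proved to be positive for the backward-facing step and for snow cornices, apart from isolated parameter values. For a randomly moving vortex, the limiting probability distribution of the concentration is derived. When the motion is Gaussian, the fraction of the entrained fluid that makes at least $n$ circuits of the bubble tends to exactly $n^{-1/2}$, whatever the geometry, the shear and the spectrum. The fluctuation intensity of a thin plume then obeys a universal lower bound.

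## 1 Introduction

Effluents carried over a crest, a step or a building often arrive downwind in puffs. The strength of the puffs matters whenever the peak exposure is more important than the mean, as it is for toxic releases and for mixing in reactors.

Franzese & Zannetti (1999, hereafter FZ) attributed this intermittency to the unsteadiness of the separation bubble. They added a uniform shear to the trapped-vortex model of Ringleb (1961), perturbed the vortex, and computed one concentration record for a periodic perturbation and one for a random perturbation. They conjectured that very small perturbations produce intense fluctuations downstream of any separating and reattaching flow. The aim of this paper is to prove this conjecture for near-wall plumes in their model, and to calculate the fluctuations.

Much is known about the exchange of fluid across a perturbed separatrix. Lobe dynamics and the separatrix map (Zaslavsky & Filonenko 1968; Chirikov 1979) give fluxes and estimates of escape rates in periodic flows (Rom-Kedar, Leonard & Wiggins 1990; Rom-Kedar 1994; Rom-Kedar & Poje 1999). Trapping times near a vortex were computed by Budyansky, Uleysky & Prants (2004). Vortex equilibria near walls were analysed by Zannetti (2006), and the chaotic advection due to a vortex in a cavity by Ryzhov & Koshel (2016). For random forcing, Melnikov theory gives the mean flux (Frey & Simiu 1993), the probability of a single crossing (Angilella 2019) and the existence of transverse intersections (Yagasaki 2018; Cherubini & Gidea 2024). Balasuriya (2017) located perturbed streaklines in the absence of stagnation points. To our knowledge, none of these works determines the statistics of the concentration downstream.

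The present analysis goes further in three respects.

(i) For a free oscillation of the vortex, we find the exact variance of the signal from a point source and the height at which it becomes infinite.

(ii) We prove that the separatrix splits in the two geometries of FZ. The frequency is fixed by the flow itself, so the Melnikov integral cannot be made non-zero by tuning it.

(iii) For a random motion, we find the distribution of the number of circuits and the whole one-point distribution of the concentration.

Several ingredients are borrowed. The singular density at a fold of a material line is a caustic, as described for settling particles by Drótos et al. (2019). A random walk in energy with an absorbing barrier, and the associated $n^{-1/2}$ decay, are familiar in the theory of comets (Hammersley 1961; Everhart 1976). The identities for random walks are classical (Kac 1954; Feller 1971).

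The model is recalled in §2 and reduced to a map in §3. The periodic and random perturbations are treated in §4. Two longer proofs are given in the appendices.

## 2 Mathematical formulation of the steady flow

The flow region is the image of the half-plane $\eta>0$ under a conformal mapping $z=f(\zeta)$, where $\zeta=\xi+i\eta$. We assume that $f$ is analytic up to the wall and that $J=|f'|^2>0$ there. The cornice and the step are given by

$$f=\zeta+\frac{\zeta_1^2}{\zeta-\zeta_1}\quad(\Im\zeta_1<0),\qquad\qquad f'=\sqrt{\frac{\zeta+1}{\zeta-1}},\tag{1}$$

and their edges are smoothed by replacing $\zeta$ with $\zeta+i\delta$, $\delta>0$.

Let $\psi_b$ be the streamfunction of the background flow, with vorticity $\omega$ and $\psi_b=0$ on the wall. With a vortex of circulation $-2\pi\Gamma<0$ at $\zeta_0$, the tracers obey

$$J\dot\xi=\psi_\eta,\qquad J\dot\eta=-\psi_\xi,\qquad \psi=\psi_b+\Gamma\log\left|\frac{\zeta-\zeta_0}{\zeta-\zeta_0^\star}\right|.\tag{2}$$

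A free vortex obeys the same equations with $\psi$ replaced by

$$H=\psi_b(\zeta_0)-\tfrac12\Gamma\log\left(\eta_0|f'(\zeta_0)|\right).\tag{3}$$

We assume that $H$ has a non-degenerate elliptic point $\zeta^E$, with frequency $\Omega$, and we write the corresponding steady streamfunction as $\psi^E=\eta\,U(\xi,\eta)$.

We also assume that there is a bubble, in the following sense. On the part of the wall considered, $U$ is negative between two simple zeros $P^-<P^+$ and positive elsewhere. These points are joined through the fluid by an arc $U=0$ on which $\nabla U\neq0$. This is the configuration used by FZ, whose Kutta condition places $P^-$ at the point of maximum curvature.

The points $P^\pm$ are saddles, with exponents $\lambda_\pm=|U_\xi|/J$. We denote by $\chi(s)$ the steady trajectory along the separatrix, and we set

$$k(s)=\nabla_{\zeta_0}\psi\big(\chi(s);\zeta^E\big).$$

Since $\psi$ vanishes on the wall, the vector $k$ and its derivatives decay exponentially as $s\to\pm\infty$.

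## 3 The unsteady flow

Let $\zeta_0=\zeta^E+\varepsilon X(t)$, where $X$ is a continuously differentiable plane vector, and let $\Lambda=\log(1/\varepsilon)$. We fix two short segments normal to the wall, one upstream and one downstream of the bubble, and call them *stations*. The distance from the wall is measured by the *level* $h=\psi^E/\varepsilon$, which is negative inside the bubble.

A tracer leaves the upstream station at time $t_0$ and level $h_0>0$. We suppose that

$$|X(t)|+|\dot X(t)|\le\Lambda+|t-t_0|\tag{4}$$

for all $t$, and introduce the Melnikov function

$$M(t)=\int_{-\infty}^{\infty}k(s)\cdot\dot X(t+s)\,ds=-\int_{-\infty}^{\infty}k'(s)\cdot X(t+s)\,ds.\tag{5}$$

With $\tau=1/\lambda_-+1/\lambda_+$, the separatrix map is

$$t_1=t_0+\frac{\Lambda-\log h_0}{\lambda_-}+T_-,\qquad h_j=h_{j-1}+M(t_j),\qquad t_{j+1}=t_j+\tau(\Lambda-\log|h_j|)+T_0,\tag{6}$$

where $T_0$ and $T_\pm$ are constants of the steady flow. We need the following error estimate, which is proved in Appendix A.

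**(I)** *Fix $n$ and $C$. Suppose that $h_1,\dots,h_{n-1}<0$ and that $1/C\le|h_j|\le C$ for $0\le j\le n$. For small $\varepsilon$, uniformly in $X$, the tracer passes $n$ times over the bubble, and its level after the $j$th passage is $h_j+O(\varepsilon^{1/3})$. When $h_j<0$ it returns along the wall from $P^+$ to $P^-$. If $h_n>0$, it reaches the downstream station at the time*

$$A(t_0)=t_n+\frac{\Lambda-\log h_n}{\lambda_+}+T_++O(\varepsilon^{1/3}),\tag{7}$$

*and this estimate may be differentiated once with respect to $t_0$.*

Each return along the wall will be called a *circuit*. The same statement holds backwards in time, with the stations exchanged and $M$ replaced by $-M$.

### 3.1 The signal from a point source

Let a point source at level $h_0$ emit unit mass per unit time. A sampler that spans the plume and averages over a time $\ell$ records

$$c_\ell(t)=\ell^{-1}\,\mathrm{meas}\{t_0:\ t\le A(t_0)\le t+\ell\},\tag{8}$$

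where $A$ is the time of first arrival. This is the analogue of the box-averaged concentration of FZ. It equals one in steady flow. In periodic or stationary flow its mean is at most one, by conservation of mass.

The function $A$ is twice continuously differentiable at transverse arrivals. Suppose that it has a local minimum $A_*$ at $t_*$. Then $A-A_*=O((t_0-t_*)^2)$, so for some $b,x_0>0$ the mass arriving in $[A_*,A_*+x]$ is at least $b\sqrt x$ whenever $x<x_0$. Consequently $c_\ell(A_*)\ge b\ell^{-1/2}$, and the integral of $c_\ell$ over $[A_*-\ell,A_*-\ell+x]$ is at least $b\sqrt{x-\ell}$. Hardy's inequality, $\int_0^{x_0}(x^{-1}\int_0^xF)^2dx\le4\int_0^{x_0}F^2$, then gives

$$\int_{A_*-\ell}^{A_*-\ell+x_0}c_\ell^2\,dt\ \ge\ \frac{b^2}{4}\int_\ell^{x_0}\frac{x-\ell}{x^2}\,dx=\frac{b^2}{4}\log\frac1\ell-O(1).\tag{9}$$

Such a minimum exists for small $\varepsilon$ if, at some instant,

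$$0<\lambda_+(h_0+M)<\dot M.\tag{10}$$

Indeed, by (7) with $n=1$, the arrival time differs by a constant and a small error from

$$\mathcal A(t_1)=t_1-\lambda_+^{-1}\log\big(h_0+M(t_1)\big).$$

Condition (10) says that $\mathcal A$ is decreasing at that instant. On the other hand, $\mathcal A\to+\infty$ at the right end, finite or infinite, of the interval on which $h_0+M>0$. Hence there is a compact interval, with $h_0+M>0$, on which $\mathcal A$ takes an interior value lower than both end values. By (I) the same is true of $A$.

## 4 Results

### 4.1 The freely oscillating vortex

Let the vortex start from $\zeta^E+\varepsilon X(0)$, with $X(0)\ne0$ fixed. Its motion is periodic, and harmonic up to terms of order $\varepsilon$. Therefore

$$M=m\cos\vartheta+O(\varepsilon),\qquad \dot M=-m\Omega\sin\vartheta+O(\varepsilon),$$

where $m\ge0$ is a constant and the phase $\vartheta$ advances at the rate $\Omega+O(\varepsilon)$. Suppose that $m>0$. By (I), no tracer is trapped if $h_0>m$, while for $h_0<m$ the trapped fraction tends to $\pi^{-1}\arccos(h_0/m)$.

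We now define

$$\nu=\Omega/\lambda_+=\tan\vartheta_*,\qquad m_*=m\sqrt{1+\nu^2}.$$

Wherever $h_0+m\cos\vartheta$ is bounded below by a positive constant, (7) gives

$$A'(t_0)=\frac{h_0+m_*\cos(\vartheta-\vartheta_*)}{h_0+m\cos\vartheta}+o(1).\tag{11}$$

If $m<h_0<m_*$, the numerator changes sign and (10) holds. If $h_0\le m$, then (10) holds just after $h_0+m\cos\vartheta$ rises from zero.

If $h_0>m_*$, then $A'$ is bounded away from zero, and $c_\ell$ converges to $c=1/A'$ as $\ell\to0$. The time average of $c$ is one, and that of $c^2$ is the average of $1/A'$ over the release times. We put $\theta=\vartheta-\vartheta_*$ and discard the term odd in $\theta$. The average of $c^2$ then tends to

$$\frac1{2\pi}\int_0^{2\pi}\frac{h_0+m_*\cos^2\vartheta_*\cos\theta}{h_0+m_*\cos\theta}\,d\theta=\cos^2\vartheta_*+\frac{h_0\sin^2\vartheta_*}{\sqrt{h_0^2-m_*^2}}.$$

Together with (9), this proves the following.

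**(II)** *Let $m>0$. If $h_0>m_*$, the signal is bounded for all small $\varepsilon$, and*

$$\lim_{\varepsilon\to0}\mathrm{Var}\,c=\frac{\nu^2}{1+\nu^2}\left(\frac{h_0}{\sqrt{h_0^2-m_*^2}}-1\right).\tag{12}$$

*If $0<h_0<m_*$, then for each sufficiently small fixed $\varepsilon$ there is $b>0$ such that, for all small $\ell$,*

$$\max_t c_\ell\ge b\,\ell^{-1/2},\qquad \mathrm{Var}\,c_\ell\ge b\log(1/\ell).\tag{13}$$

In the range $m<h_0<m_*$ the spikes occur although no tracer enters the bubble. They arise because tracers that pass close to $P^+$ are delayed and then overtaken by later ones.

It remains to verify that $m>0$. This is done in Appendix B, with the following outcome.

**(III)** *Let the wall be the step, or a cornice with $-\pi/2<\arg\zeta_1<0$, isolated values of this angle excepted. For all sufficiently small $\delta>0$ the potential flow has a stable vortex that satisfies the Kutta condition and the assumptions of §2, and $m>0$. This configuration continues analytically to $\omega\neq0$. On any interval of $\omega$ containing zero over which it so continues, with the assumptions of §2 intact, $m$ has only isolated zeros. For the step with $\omega=0$,*

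$$\nu\to\frac{\sqrt{13}}6,\qquad \frac{m_*}{m}\to\frac76\qquad(\delta\to0).$$

Since $m\cos\vartheta$ has simple zeros, Melnikov's theorem (Guckenheimer & Holmes 1983, §4.5) also shows that the stable and unstable manifolds intersect transversally in these flows.

### 4.2 The randomly moving vortex

Now let $X$ be a stationary process with zero mean and with $E\sup_{[0,1]}(|X|+|\dot X|)^2<\infty$. The displacement $\varepsilon X$ is smoothly cut off beyond a fixed small distance, so that the vortex stays in the fluid. We make two further assumptions:

- The process is mixing, in the sense that for each $n$ the shifted processes $X(jL+\cdot)$, $j=1,\dots,n$, converge jointly in law to independent copies of $X$ as $L\to\infty$.
- The variable $M(0)$ has a probability density $\varphi$.

By the *Gaussian case* we mean that the components of $X$ are independent Gaussian processes, not both zero, with $C^1$ paths and covariances that tend to zero. The moment and mixing conditions are then standard. The density also exists, for every wall and every shear. In fact, if $F_j$ are the spectral measures,

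$$\sigma^2=\mathrm{Var}\,M=\sum_{j=1}^2\int\kappa^2|\hat k_j(\kappa)|^2\,dF_j(\kappa).$$

The components of $k$ vanish only on the vertical line through $\zeta^E$ and on the semicircle $|\zeta-\xi^E|=\eta^E$, respectively. The separatrix has two ends on the wall and avoids $\zeta^E$, so it is contained in neither curve. Each $\hat k_j$ is therefore analytic with isolated zeros. Since the $F_j$ have no atoms, $\sigma>0$. In the same way $\mathrm{Var}\,\dot M>0$.

We first show that the levels perform a random walk. By Chebyshev's inequality on unit intervals, (4) fails with probability $O(1/\Lambda)$. Put $M_j(\theta)=M(t_1+(j-1)\tau\Lambda+\theta)$. The map (6) becomes

$$h_j=h_{j-1}+M_j(\theta_j),\qquad\theta_{j+1}=\theta_j+T_0-\tau\log|h_j|,\qquad\theta_1=0,\tag{14}$$

in which $\varepsilon$ enters only through the joint law of the $M_j$.

As $\varepsilon\to0$, the $M_j$ converge to independent copies of $M$. This follows from mixing when the second integral in (5) is truncated, and the remainder is uniformly small in mean. For independent copies, $\theta_j$ depends only on $M_1,\dots,M_{j-1}$. By stationarity the increments are then independent with density $\varphi$, and almost surely no $h_j$ vanishes. The recursion (14) is continuous at such paths. The continuous mapping theorem and (I) show that the successive levels of the tracer converge in law to

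$$h_0+S_1,\quad h_0+S_2,\quad\dots,$$

up to the first positive term, where $S_n$ is a random walk with step density $\varphi$. A positive term occurs almost surely, because a non-degenerate walk with zero mean oscillates (Feller 1971, §XII.2).

Let $P_n(h_0)$ be the limiting probability of at least $n$ circuits, and let $W_n=\max(S_1,\dots,S_n)$. Then $P_n=P(W_n<-h_0)$. The level measures volume flux in units of $\varepsilon$, so the flux of fluid making at least $n$ circuits is, in these units,

$$Q_n=\int_0^\infty P_n\,dh_0=EW_n^+-EW_n,$$

where $x^+=\max(x,0)$. Separating the first step gives $EW_n=EW_{n-1}^+$, with $W_0=0$. The identity of Kac (1954), valid for independent, identically distributed, integrable steps, is $EW_n^+=\sum_{j\le n}ES_j^+/j$. We obtain the following law.

**(IV)** *For every wall and shear,*

$$Q_n=\frac{ES_n^+}{n}.\tag{15}$$

*In the Gaussian case $Q_n=\sigma/\sqrt{2\pi n}$, so that $Q_n/Q_1=n^{-1/2}$ for every $n\geq1$.*

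Each circuit lasts $\tau\Lambda(1+o(1))$, so (15) also describes the washout of the bubble.

Next, let the incoming plume have a bounded, piecewise continuous concentration profile $c_0(h)$. The concentration at level $h$ of the downstream station is $c_0(h')$, where $h'$ is the level at which the backward trajectory meets the upstream station. The preceding argument, applied backwards, shows that $h'$ has the limiting density

$$R(h,h')=\sum_{n\ge1}\ \int_{h_1,\dots,h_{n-1}<0}\ \prod_{j=1}^n\varphi(h_j-h_{j-1})\,dh_1\cdots dh_{n-1},\qquad h_0=h',\ h_n=h.\tag{16}$$

Let $\rho_\pm$ be the density of the first positive value of $\pm S_n$. For $n\ge2$ we split the path at its highest negative level $-v$. The later part stays below $-v$ until it jumps to $h$, and contributes $\rho_+(h+v)$. The earlier part, read backwards, contributes $\rho_-(h'+v)$. Thus

$$R(h,h')=\varphi(h-h')+\int_0^\infty\rho_+(h+v)\,\rho_-(h'+v)\,dv.\tag{17}$$

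The first term describes a meandering plume, as in Gifford (1959). The second describes trapping and release.

In the Gaussian case, each term of (16) increases when $h$ and $h'$ are reduced to zero. The $n$th term is then the density of $S_n$ at zero, multiplied by $P(S_1,\dots,S_{n-1}<0\mid S_n=0)$. This probability is $1/n$, since exactly one cyclic permutation of the steps has the required property. Hence

$$0<R(h,h')\le R(0,0)=\frac K\sigma,\qquad K=\frac1{\sqrt{2\pi}}\sum_{n\ge1}n^{-3/2}\approx1.042.\tag{18}$$

If $c_0$ is the indicator function of an interval of length $w$, the concentration takes only the values 0 and 1, and its limiting mean $\bar c$ is at most $Kw/\sigma$. We have thus proved the following.

**(V)** *As $\varepsilon\to0$, the concentration at any level $h>0$ downstream converges in law, with all its moments, to $c_0(h')$, where $h'$ has the density (17). In the Gaussian case the limiting variance is positive at every level unless $c_0$ is constant almost everywhere. For a top-hat plume of width $w$, wherever it is released and sampled,*

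$$\frac{\mathrm{Var}\,c}{\bar c^{\,2}}=\frac1{\bar c}-1\ \ge\ \frac{\sigma}{Kw}-1.\tag{19}$$

The constant $K$ is optimal, as is seen by letting the plume and the probe approach the wall with $w\to0$.

Finally, consider a point source in the Gaussian case. The variables $M(t)$ and $\dot M(t)$ are independent and non-degenerate, so (10) has positive probability for every $h_0>0$. By countable additivity, the interval of §3.1 relative to $t_1$, the bounds on $h_0+M$ and the depth of the minimum can all be fixed on an event of positive probability. By stationarity this probability does not depend on $\varepsilon$.

Hence, for each small $\varepsilon$, (9) holds with positive probability within a fixed bounded time interval. Taking expectations, and using stationarity and Fatou's lemma, we find

$$\liminf_{\ell\to0}\frac{\mathrm{Var}\,c_\ell}{\log(1/\ell)}>0.\tag{20}$$

Under Gaussian forcing, therefore, the variance diverges at every fixed source level.

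## 5 Conclusions

The conjecture of FZ holds in their model for plumes whose distance from the wall is comparable with the displacement of the vortex. The fluctuations do not fade as the perturbation is weakened. Only the layer in which they occur becomes thinner.

For a free oscillation, the signal is governed by $h_0/m$ and by the ratio of the vortex frequency to the strain rate at reattachment. It becomes singular before trapping begins, so trapping is not necessary for intense intermittency. For a Gaussian perturbation, the wall, the shear and the spectrum enter the limiting distributions only through $\sigma$.

The results concern small amplitudes and a slip wall, and the limit in (IV) is taken at fixed $n$. Molecular diffusion, which would smooth the spikes, is neglected as in FZ. We have not shown that the particular shear used in their figures lies on the branch of (III) and avoids its exceptional values. The results of §4.2 need no such condition.

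## Appendix A

### The error of the separatrix map

We denote by $e$ any quantity of order $\varepsilon^{1/2}\Lambda^c$, with $c$ a constant. We work on a time interval of length $C'\Lambda$. The durations found below show that this is long enough if $C'$ is large. On it, $X$ and $\dot X$ are $O(\Lambda)$.

Since $\psi$ vanishes on the wall for every position of the vortex, $\psi=\eta(U+\varepsilon V)$. Here $V$ is the scalar product of $X$ with a smooth function of $(\zeta,\varepsilon X)$. The Poisson bracket of two functions that vanish on the wall also vanishes there. Therefore

$$\dot h=\{\psi^E,\eta V\}=\eta\,N(\zeta,\varepsilon X)\cdot X,\tag{A1}$$

with $N$ smooth. By antisymmetry of the bracket, $\eta N(\chi(s),0)=-k'(s)$.

Near $P^\pm$ we use $(U,\eta)$ as coordinates. With $a=U_\xi/J$, so that $a(P^\pm)=\pm\lambda_\pm$, equations (2) become

$$\dot\eta=-a\eta\,(1+\varepsilon V_U),\qquad \dot U=a\,[\,U+\varepsilon(\eta V)_\eta\,].\tag{A2}$$

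We cut the trajectory wherever $\eta=\varepsilon^{1/2}$. At a cut $U=\varepsilon^{1/2}h$, so the cuts lie near $P^\pm$, where $\eta$ is monotonic. The pieces are alternately arches over the bubble and legs along the wall.

*Arches.* Here $\eta\ge\varepsilon^{1/2}$. By (A1), $h=O(\Lambda^2)$, so $U=\varepsilon h/\eta=e$ and the tracer stays within $e$ of the separatrix. We project it onto the separatrix by a fixed smooth map that preserves $\eta$ near $P^\pm$, and call the image $\chi(s)$. Then

$$\dot s=1+O(U)+O(\varepsilon\Lambda)=1+e.$$

Near $P^\pm$ this follows from the first of (A2). Elsewhere it holds because the steady velocity does not vanish. Thus $s=t-\hat t+e$, where $\hat t$ is the time at which $s=0$.

On the separatrix, $\log\eta=-\lambda_\pm|s|+\mathrm{const}+O(\eta)$. The ends of the arch therefore occur at the times $\hat t\pm\Lambda/(2\lambda_\pm)+\mathrm{const}+e$. Integration of (A1) shows that $h$ changes by $M(\hat t)+e$, since the omitted tails of (5) are $e$ by (4).

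*Legs.* Here $\eta\le\varepsilon^{1/2}$. By (A1), $h$ is constant up to $e$, and hence $|U|=\varepsilon|h|/\eta\ge\varepsilon^{1/2}/(2C)$. We project the tracer onto the wall by a fixed smooth map that preserves $U$ near $P^\pm$ and sends each station to its foot. Let $s$ now be the time parameter of the steady motion along the wall. The second of (A2) gives

$$\dot s=1+O(\eta)+O(\varepsilon\Lambda/|U|)=1+e.$$

From $P^+$ the tracer therefore moves downstream if $h>0$, and towards $P^-$ if $h<0$. Near $P^\pm$ the steady motion satisfies $\log|U|=\pm\lambda_\pm s+\mathrm{const}+O(U)$. Each end of the leg at which $|U|=\varepsilon^{1/2}|h|$ thus contributes $(\Lambda/2-\log|h|)/\lambda_\pm+\mathrm{const}+e$ to its duration.

Adding the durations gives (6) and (7). The errors remain $e$ through $n$ steps, because $M$ has Lipschitz constant $O(\Lambda)$ and the $|h_j|$ are bounded below.

### The derivative of the arrival time

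We take $s$ as the independent variable. On an arch,

$$\frac{dh}{ds}=-k'(s)\cdot X(t)+e,\qquad\frac{dt}{ds}=1+e.$$

On a leg the same equations hold without the term in $k'$.

The remainders are still $e$ after differentiation with respect to $t$, because $\dot X=O(\Lambda)$. They are also $e$ after differentiation with respect to $h$. Indeed, $\partial U/\partial h=\varepsilon/\eta\le\varepsilon^{1/2}$ on an arch, and $\partial\eta/\partial h=\varepsilon/U=O(\varepsilon^{1/2})$ on a leg.

The variational equations thus differ by $e$ from a triangular system whose propagator is $O(\Lambda)$. Over an interval of length $O(\Lambda)$, their solutions differ by $e$ from those of that system. The ends of an arch are fixed in $s$, while those of a leg move with $ds/dh=\pm1/(\lambda_\pm h)+e$. These are precisely the derivatives of (6) and (7), and the proof of (I) is complete.

## Appendix B

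### The Melnikov integral in potential flow

Let $\omega=0$, so that $\psi_b=u_\infty\eta$. Put $g=\log f'$ and $\alpha=\arg(\zeta^E-\xi_c)$, where $\xi_c$ is the separation point. The Kutta and equilibrium conditions are

$$\mu:=\frac{u_\infty\eta^E}{\Gamma}=2\sin^2\alpha,\qquad g'(\zeta^E)=\frac{i(1-4\sin^2\alpha)}{\eta^E}.\tag{B1}$$

The solutions used below have $0<\alpha<\pi/6$.

We write $\zeta=\xi^E+\eta^E(p+iq)$, measure time in units of $(\eta^E)^2/\Gamma$, and set $Z=-(\eta^E)^2g''(\zeta^E)$. The scaled Hessian of (3) has the entries

$$H_{pp}=\tfrac12\Re Z,\qquad H_{pq}=-\tfrac12\Im Z,\qquad H_{qq}=\tfrac12(1-\Re Z).$$

The vortex is therefore stable if $\Delta=\Re Z-|Z|^2>0$. In that case $\Omega=\sqrt\Delta/(2J(\zeta^E))$, and one linearized oscillation is

$$X_p=\frac{\Im Z\cos\Omega s+\sqrt\Delta\,\sin\Omega s}{\Re Z},\qquad X_q=\cos\Omega s.\tag{B2}$$

The separatrix is

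$$p^2=F(q^2):=2q\coth\mu q-1-q^2.$$

The partial fraction expansion of $\coth$ gives $-1\le F'\le-1+2\mu/3$. The separatrix is thus a single arc satisfying the assumptions of §2. If $q_*$ is its height, then

$$(1-2\mu/3)(q_*^2-q^2)\le p^2\le q_*^2-q^2.\tag{B3}$$

Differentiation of (2) gives, on this arc,

$$J\dot q=-p\,\frac{\sinh^2\mu q}{q},\qquad k=-\frac{\sinh^2\mu q}{q}\,(p,D),\qquad D=\frac{p^2+q^2-1}2\ge\frac1\mu-1.$$

We parametrize the arc by $q=q_*\,\mathrm{sech}\,x$, where $x$ has the sign of $p$, and take $s=0$ at $x=0$. By (B3), $|dq/p|=w\,\mathrm{sech}\,x\,dx$ with $1\le w\le(1-2\mu/3)^{-1/2}$. Hence

$$0\le\frac{ds}{dx}\le\frac{Jw}{\mu^2q_*},\qquad I:=-\int k\cdot X\,ds=\int_{-\infty}^\infty JwB\,\mathrm{sech}\,x\,dx,\qquad B=pX_p+DX_q.\tag{B4}$$

The time translates of the velocity of any non-zero linearized oscillation span all such oscillations. Therefore $I\neq0$ implies $m>0$. We first examine (B4) for $\delta=0$, where it still converges.

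### The backward-facing step

Here $\xi_c=-1$ and $g'=-1/(\zeta^2-1)$. The real part of (B1) gives $\xi^2-\eta^2=1$, and its imaginary part then gives $2-\xi=1/2$. The solution is non-degenerate, and

$$\zeta^E=\frac{3+i\sqrt5}{2},\quad\mu=\frac13,\quad Z=\frac{3+i\sqrt5}9,\quad\Delta=\frac{13}{81},\quad J(\zeta^E)=\sqrt5,\quad\Omega=\frac{\sqrt{65}}{90}.$$

At $P^+$ we have $p=\sqrt5$ and $J=5/3$. Hence $\lambda_+=\sqrt5/15$ and $\nu=\sqrt{13}/6$.

The region $J>5/3$ is the disc with diameter $1/4<\xi<4$, which lies within $p^2+q^2<5$. On the separatrix $p^2+q^2\geq5$, so $J\le5/3$. Moreover $J\ge1$ for $p\ge0$, and $w\le3/\sqrt7$. Since $F(25/4)=5\coth(5/6)-29/4>0$, we have $25/4<q_*^2\le45/7$. It follows from (B4) that

$$|\Omega s|\le\sqrt{13/35}\,|x|\le\tfrac58|x|,\qquad Jw<1.9.$$

By (B2),

$$B=B_1\cos\Omega s+B_2\sin\Omega s,\qquad B_1=D+\tfrac{\sqrt5}3p,\qquad B_2=\tfrac{\sqrt{13}}3p.$$

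From $2\le D\le19/7$ and $|p|\le\sqrt5$ we obtain $B_1>0$ and $(B_1^2+B_2^2)^{1/2}<5.2$. Since $B_2$ has the sign of $s$, $B\ge0$ for $|\Omega s|\le\pi/2$. In general $B\ge-5.2\,(|\Omega s|-\pi/2)^+$. The negative part of (B4) is therefore at most

$$1.9\times5.2\int_{-\infty}^\infty\left(\tfrac58|x|-\tfrac\pi2\right)^+2e^{-|x|}\,dx=24.7\,e^{-4\pi/5}<2.1.$$

For $p\ge0$, (B3) gives

$$B_1\ge\tfrac12(q_*^2-1)-\tfrac17p^2+\tfrac{\sqrt5}3p>\tfrac{21}8.$$

For $0\le x\le\sqrt3$ we also have $\cos(5x/8)\cosh x\ge(1-x^2/5)(1+x^2/2)\ge1$. The positive part of (B4) is thus at least

$$\frac{21}8\int_0^{\sqrt3}\mathrm{sech}^2x\,dx=\frac{21}8\tanh\sqrt3>2.4.$$

Hence $I>0$.

### The snow cornice

Here $\xi_c=0$. With $r=\zeta/\zeta_1$ we have $\zeta g'=2/[(r-1)(r-2)]$. Let $y=(1-4\sin^2\alpha)^{1/2}$. Equation (B1) becomes

$$(r-1)(r-2)=-2ie^{-i\alpha}\sin\alpha/y^2,$$

and it has the solution

$$r=\frac32-\frac1{2y}\left(n-\frac{2i\sin2\alpha}n\right),\qquad n^2-\frac{4\sin^22\alpha}{n^2}=1-12\sin^2\alpha,\quad n>0.\tag{B5}$$

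Substituting $n^2=1$ and $n^2=5/4$ in the second equation shows that $1<n<1.12$. Since $2\cos^2\alpha>3/2$,

$$\Im(re^{-i\alpha})=\sin\alpha\left[\frac1y\left(\frac{2\cos^2\alpha}n+\frac n2\right)-\frac32\right]>0,$$

so $\Im\zeta_1<0$ as required. The angle $\arg\zeta_1=\alpha-\arg r$ tends to $0$ as $\alpha\to0$ and to $-\pi/2$ as $\alpha\to\pi/6$. Every cornice in (III) therefore occurs, up to scale.

In polar coordinates, (B1) is locally equivalent to $\zeta^E=\zeta_1r(\alpha)$. It is thus non-degenerate unless $d(\alpha-\arg r)/d\alpha=0$. By analyticity this happens only at isolated values of $\alpha$.

Differentiating $g'$ and using (B5), we find $Z=y^2Y$, where

$$Y=\tfrac34-y^2+\tfrac34ny+\tfrac32i\,(1-y/n)\sin2\alpha.$$

For $0<y<1$ this gives

$$\Re Y\ge\tfrac12,\qquad \Re Z\le y^2\left(\tfrac34+0.84y-y^2\right)\le0.59,\qquad 0\le y\,\Im Y<1.3\,n/4<0.364.$$

Consequently

$$\Delta=y^2\left[\Re Y\,(1-\Re Z)-(y\,\Im Y)^2\right]>y^2(0.205-0.133)>0,$$

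and the vortex is stable for every $\alpha$.

As $\alpha\to\pi/6$, we have $y\to0$ and $Y\to\tfrac34(1+i\sqrt3)$, and in scaled coordinates the cornice shrinks to $P^-$. Then $J\to1$ away from $P^-$, while $|f'|\le1+|\zeta_1|^2/(\Im\zeta_1)^2$ stays bounded. By (B2), $X\to(\sqrt3+s/2,\,1)$, with $|X|\le C(1+|s|)$. The term $\sqrt3\,p$ in $B$ is odd in $x$, so dominated convergence gives

$$I\to\int_{-\infty}^\infty w\,\left(D+\tfrac12ps\right)\mathrm{sech}\,x\,dx>0.$$

Thus $m$ does not vanish identically in $\alpha$.

### Continuation in the parameters

Along an analytic family of configurations, $m^2$ is analytic. To see this, we parametrize the separatrix by $v\in[-1,1]$, analytically in $v$ and, locally, in the parameter. The motion along it is $J\dot v=(1-v^2)\beta(v)$ with $\beta>0$, and $k$ is divisible by $1-v^2$. Therefore

$$\int k\,e^{\pm i\Omega s}ds=\int_{-1}^1(1+v)^{\pm i\Omega/\lambda_-}(1-v)^{\mp i\Omega/\lambda_+}\,G_\pm(v)\,dv,$$

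with $G_\pm$ analytic. These integrals converge uniformly in a complex neighbourhood of the parameter, and $m^2$ is a quadratic expression in them with analytic coefficients.

The argument includes the sharp cornice, for which $J$ is analytic and $1/\lambda_-=0$. Its $m$ therefore vanishes only at isolated $\alpha$. The exceptional values of $\alpha$ can accumulate only at $0$ and $\pi/6$, so the corresponding values of $\arg\zeta_1$ are isolated in $(-\pi/2,0)$.

For small $\delta>0$ the point of maximum curvature is close to the edge. A non-degenerate solution of (B1) then persists and remains stable. In (B4), $J$ stays bounded and converges almost everywhere as $\delta\to0$. The integrals $\int k\,e^{\pm i\Omega s}ds$ are thus continuous at $\delta=0$, and $m>0$ persists.

Finally, $\psi_b$ is affine in $\omega$. The implicit function theorem continues the solution analytically in $\omega$, and the assumptions of §2 are open conditions. Along this branch $m^2$ is analytic and is positive at $\omega=0$, so its zeros are isolated. This proves (III).
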